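\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Question}[equation]{Question}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ai}{\mathsf A}
\newcommand{\Si}{\mathsf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\bX}{\mathbf X}
\newcommand{\bR}{\mathbf R}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
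\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\op}{{\mathrm{op}}}

\begin{document}

\title[Klein four hyperfocal subgroups]{{\bf Morita equivalence classes of $2$-blocks with a Klein four hyperfocal subgroup}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the blocks of finite groups with a Klein four hyperfocal subgroup up to Morita equivalence over a complete discrete valuation ring. The defect group is arbitrary. Once it and the hyperfocal subgroup are fixed there are exactly two classes, represented by the principal blocks of extensions of $\Ai_4$ and $\Ai_5$. It follows that every such block is derived equivalent to its Brauer correspondent in the normalizer of the hyperfocal subgroup, as predicted by Rouquier. We also show that Brou\'e's derived equivalence for a non-nilpotent block with a Klein four defect group extends to every overgroup that normalizes the group and stabilizes the block, with no condition on the index.
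\end{abstract}

\maketitle

\section{Introduction}

We fix a $2$-modular system $(\K,\cO,\F)$, with $\F$ algebraically closed and $\K$ large enough for all the finite groups that occur. Blocks are taken over $\cO$ unless we say otherwise.

To a block with defect group $P$, Puig \cite{Puig} attached a normal subgroup $Q$ of $P$, the {\em hyperfocal subgroup}, which is trivial precisely when the block is nilpotent. Our subject is the following extension of Brou\'e's abelian defect group conjecture \cite[A.2]{Rou}.

\vspace{2mm}
\noindent
{\bf Rouquier's conjecture.}
{\em A block of a finite group $G$ whose hyperfocal subgroup $Q$ is abelian is derived equivalent to its Brauer correspondent in $N_G(Q)$.}
\vspace{2mm}

In characteristic $2$ the smallest non-trivial hyperfocal subgroup is the Klein four group. This places no restriction on $P/Q$, which can be any finite $2$-group.

Let $R$ be a finite $2$-group and $R_0$ a subgroup of index at most $2$. We let $R$ act on the alternating groups $\Ai_4\leq \Ai_5$, with $R_0$ acting trivially and $R\setminus R_0$ acting by conjugation with $\tau:=(1\,2)$. For $i=4,5$ we write $B_i(R,R_0)$ for the principal block of $\cO(\Ai_i\rtimes R)$. The main result (see Theorem~\ref{TMain}) is a classification.

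\vspace{2mm}
\noindent
{\bf Theorem A.}
{\em Let $B$ be a block of a finite group $G$ with defect group $P$ and Klein four hyperfocal subgroup $Q$. Set $R:=P/Q$ and $R_0:=C_P(Q)/Q$. Then $B$ is Morita equivalent to exactly one of $B_4(R,R_0)$ and $B_5(R,R_0)$. Moreover, $B$ is derived equivalent to its Brauer correspondent in $N_G(Q)$.}
\vspace{2mm}

For $P=Q$ this goes back to Erdmann \cite{Erd}, Linckelmann \cite{LinK} and Rickard \cite{Ric}, and for $P$ dihedral of order $8$ to Erdmann \cite{Erd} and Eisele \cite{Eis}. For arbitrary $P$, numbers of characters were found by Tasaka \cite{Tas} and by Hu and Zhou \cite{HZ}. The closest earlier work is that of Hu, Zhang and Zhou \cite{HZZ}. They determine the hyperfocal subalgebra of $B$ up to Morita equivalence, and they determine $B$ itself when $P$ is abelian. We rely on the first of these results. What is new in Theorem A is the passage from the hyperfocal subalgebra to the block for all $P$. As an application, Corollary~\ref{CMNA} gives the Morita classification for a family of minimal non-abelian defect groups, for which Sambale \cite{Sam} had constructed isotypies.

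The same method handles extensions of Klein four blocks by arbitrary finite groups (see Theorem~\ref{TExt}).

\vspace{2mm}
\noindent
{\bf Theorem B.}
{\em Let $N$ be a normal subgroup of a finite group $G$, and let $b$ be a $G$-stable non-nilpotent block idempotent of $\cO N$ with Klein four defect group $Q$. Let $c$ be its Brauer correspondent in $N_N(Q)$. Then there is a $G/N$-graded derived equivalence between $\cO Gb$ and $\cO N_G(Q)c$. It can be taken to be a Morita equivalence if $\cO Nb$ is Morita equivalent to $\cO\Ai_4$.}
\vspace{2mm}

Extensions of nilpotent blocks were described by K\"ulshammer and Puig \cite{KP}. For non-nilpotent blocks one usually assumes that the index is prime to the characteristic, as in the work of Marcus \cite{Mar1}, or that the extension has abelian defect groups, as in that of Zhang and Zhou \cite{ZZ}. Theorem B needs neither assumption.

The use of a Heller translate in the proof of Theorem B parallels the work of Kleshchev and Livesey \cite{KL} on RoCK blocks of double covers of symmetric groups. They replace a bimodule coming from the Green correspondence by a Heller translate, extend the corrected bimodule to a crossed product, and control the outcome by calculating modulo summands of smaller vertex. Their grading group has order prime to the characteristic. Ours does not, and so in both theorems we meet an obstruction in the second cohomology of a $2$-group with values in the units of the center. We remove it by taking determinants, a device familiar from the extension theory of characters \cite[Chapter 6]{Is}. The determinants are taken over $\cO Q$, on lattices that are projective over the identity component. A calculation modulo summands of smaller vertex shows that there are enough such lattices. None of the arguments below appeals to the classification of finite simple groups.

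In its original form Rouquier's conjecture asks for a {\em basic} Rickard equivalence. We do not prove that our equivalences are basic, see Question~\ref{QBasic}.

Section~\ref{SPrel} collects facts on crossed products and on the principal blocks of $\Ai_4$ and $\Ai_5$. Section~\ref{SBal} introduces balanced crossed products and classifies them. Theorem A is proved in Section~\ref{SHyp} and Theorem B in Section~\ref{SExt}.

\section{Preliminaries}\label{SPrel}

\subsection{Crossed products}
Our $\cO$-algebras are free of finite rank over $\cO$, and modules are finitely generated left modules. For an algebra $\La$ we denote by $K_0(\La)$ the Grothendieck group of projective $\La$-modules. It carries the {\em Cartan form}, for which $\langle V,W\rangle$ is the rank of $\Hom_\La(V,W)$. We use the same terminology over $\F$.

Let $S$ be a finite group. An {\em $S$-crossed product with base $\La$} is an $S$-graded algebra $B=\bigoplus_{s\in S}B_s$ such that $B_1=\La$ and every $B_s$ contains a unit. For $U\leq S$ we put $B_U:=\bigoplus_{s\in U}B_s$. Conjugation by homogeneous units defines the {\em outer action} $S\to\Out(\La)$. Thus $S$ acts on $Z(\La)$ and on the isomorphism classes of $\La$-modules. Given a normalized $2$-cocycle $\al$ of $S$ with values in $Z(\La)^\times$, the {\em twist} $B^\al$ is $B$ with the new product
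\[
y*y':=\al(s,t)yy'\qquad(y\in B_s,\ y'\in B_t).
\]

The following is standard, see \cite{MarBook}. Part (ii) is Green's indecomposability theorem and is also valid over $\F$.

\begin{Lemma}\label{LCross}
Let $B$ be an $S$-crossed product with base $\La$.
\begin{enumerate}
\item[(i)] Every $S$-crossed product with base $\La$ and the same outer action as $B$ is isomorphic to a twist $B^\al$. If $\al$ is a coboundary then $B^\al\cong B$ as graded algebras.
\item[(ii)] If $S$ is a $2$-group then $V\mapsto B\otimes_\La V$ induces a bijection from the $S$-orbits of indecomposable projective $\La$-modules to the indecomposable projective $B$-modules, and
\[
\langle B\otimes_\La V,B\otimes_\La W\rangle=\sum_{s\in S}\langle V,B_s\otimes_\La W\rangle .
\]
\end{enumerate}
\end{Lemma}

\subsection{Stable tilting complexes}
We call a tilting complex $T$ over $\La$ {\em stable} if $B_s\otimes_\La T$ is homotopy equivalent to $T$ for all $s\in S$. In that case we set $\La':=\End(T)^\op$ and
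\[
B[T]:=\End(B\otimes_\La T)^\op=\bigoplus_{s\in S}\Hom(T,B_s\otimes_\La T),
\]
all morphisms being taken in homotopy categories. The action of $Z(\La)$ on $T$ identifies $Z(\La)$ with $Z(\La')$.

\begin{Lemma}\label{LTilt}
Let $T$ be a stable tilting complex over $\La$.
\begin{enumerate}
\item[(i)] $B[T]$ is an $S$-crossed product with base $\La'$. There is a complex of $S$-graded bimodules which induces derived equivalences between $B_U$ and $B[T]_U$, for all $U\leq S$, commuting with restriction. If $T$ is a progenerator, these are Morita equivalences.
\item[(ii)] The resulting isomorphism $K_0(\La)\cong K_0(\La')$ preserves the Cartan form and the action of $S$.
\item[(iii)] $B^\al[T]\cong B[T]^\al$ for every cocycle $\al$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is the graded form of Rickard's theorem \cite[Theorem 2.4]{Mar2}, and (ii) follows from it. For (iii), the product of $f\in B[T]_s$ and $g\in B[T]_t$ is the composite
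\[
T\xrightarrow{\,f\,}B_s\otimes_\La T\xrightarrow{1\otimes g}B_s\otimes_\La B_t\otimes_\La T\longrightarrow B_{st}\otimes_\La T.
\]
Twisting affects only the last arrow, which it multiplies by $\al(s,t)$.
\end{proof}

We refer to the equivalences in (i) as {\em graded} derived (or Morita) equivalences.

\subsection{The principal blocks of $\Ai_4$ and $\Ai_5$}\label{SSKlein}
Let $\La_i$ be the principal block of $\cO\Ai_i$, for $i=4,5$. Thus $\La_4=\cO\Ai_4$ and $B_i(R,R_0)=\La_i\rtimes R$. Each $\La_i$ has three indecomposable projective modules $V_0,V_1,V_2$, where $V_0$ covers the trivial module and $\tau$ interchanges $V_1$ and $V_2$. The Cartan matrices are
\begin{equation}\label{ECartan}
C_4=\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix},\qquad
C_5=\begin{pmatrix}4&2&2\\2&2&1\\2&1&2\end{pmatrix}.
\end{equation}
In particular, every Morita self-equivalence of $\La_5$ fixes $V_0$.

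Write $\Ai_4=Q\rtimes\langle x\rangle$ with $x=(1\,2\,3)$, and fix a primitive cube root of unity $\zeta\in\cO$. For $j=0,1,2$ let $e_j\in\cO\langle x\rangle$ be the primitive idempotent with $xe_j=\zeta^je_j$. Then $V_j=\La_4e_j$ is free of rank one over $\cO Q$. Set $\hat Q:=\sum_{u\in Q}u$ and
\[
\cE:=(\cO Q)^{\langle x\rangle}=\cO\oplus\cO\hat Q .
\]
The center $Z(\La_4)$ has basis $1,\hat Qe_0,\hat Qe_1,\hat Qe_2$. Hence each of its units is uniquely of the form
\begin{equation}\label{EUnit}
z=\gamma\sum_{j}\gamma_je_j,\qquad \gamma\in\cO^\times,\quad \gamma_j\in 1+\cO\hat Q .
\end{equation}
This is an isomorphism $Z(\La_4)^\times\cong\cO^\times\times(1+\cO\hat Q)^3$, under which $\tau$ interchanges $\gamma_1$ and $\gamma_2$. Similarly $\cE^\times=\cO^\times\times(1+\cO\hat Q)$. Note that $ze_j=\gamma\gamma_je_j$.

Rickard \cite[\S3]{Ric} constructed a two-sided tilting complex $\bR$ of $(\La_5,\La_4)$-bimodules. It has $\La_5$ in degree $0$, a projective bimodule in degree $-1$, and no other terms. As a complex of $\La_5$-modules it is homotopy equivalent to
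\begin{equation}\label{ET}
T_5:=V_1[1]\oplus V_2[1]\oplus(V_1\oplus V_2\to V_0),
\end{equation}
where the differential is a minimal right $\operatorname{add}(V_1\oplus V_2)$-approximation of $V_0$. So $T_5$ is invariant under all Morita self-equivalences of $\La_5$, and $\End(T_5)^\op\cong\La_4$.

The next lemma is contained in \cite{BKL}. We include the short argument.

\begin{Lemma}\label{LOut}
For $i=4,5$, the group $\Out(\La_i)$ acts faithfully on $\{V_0,V_1,V_2\}$. Moreover, $\Out(\La_4)\cong\Si_3$.
\end{Lemma}

\begin{proof}
Let $\sigma$ be an automorphism of $\La_4$ fixing each $V_j$. Up to an inner automorphism, we may assume that it fixes each $e_j$. Then it is trivial on the three one-dimensional factors of $\K\Ai_4$. On the factor $M_3(\K)$ it is conjugation by a diagonal matrix $\operatorname{diag}(g_0,g_1,g_2)$, the $e_j$ being the diagonal matrix units. Since $\sigma$ preserves the rank one lattices $e_j\La_4e_k$ for $j\neq k$, we have $g_j/g_k\in\cO^\times$. So $\sigma$ is conjugation by the unit $\sum_j(g_j/g_0)e_j$. Conjugation by $\tau$ and multiplication by the linear characters of $\Ai_4$ induce all permutations of the $V_j$.

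If an invertible $\La_5$-bimodule fixes each $V_j$, then it fixes each summand in (\ref{ET}). Its conjugate under $\bR$ is therefore an invertible $\La_4$-bimodule fixing each $V_j$. As $\La_4$ is basic, this conjugate is trivial by the first paragraph.
\end{proof}

\section{Balanced crossed products}\label{SBal}

In this section $R$ is a finite $2$-group and $B$ is an $R$-crossed product whose base $\La$ is Morita equivalent to $\La_4$ or $\La_5$.

\subsection{Definition and first properties}
By (\ref{ECartan}), the Cartan form on $K_0(\La)/2K_0(\La)\cong\F_2^3$ is alternating of rank $2$. We denote by $\nu$ the non-zero element of its radical. Thus $\nu=[V_0]+[V_1]+[V_2]$ for $\La_4$, and $\nu=[V_0]$ for $\La_5$.

For $U\leq R$, let $\cK(B,U)\subseteq K_0(\La)/2K_0(\La)$ be the span of the classes of those $B_U$-modules that are projective over $\La$. The {\em kernel} of $B$ is the kernel of the action of $R$ on $\{V_0,V_1,V_2\}$. It has index at most $2$.

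\begin{Definition}
Let $R_0$ be the kernel of $B$. We call $B$ {\em balanced} if the Cartan form is non-zero on $\cK(B,R_0)$ and $\nu\in\cK(B,R)$.
\end{Definition}

\begin{Lemma}\label{LBal}
Let $R_0$ be the kernel of $B$.
\begin{enumerate}
\item[(i)] If the Cartan form is non-zero on $\cK(B,U)$, then $U\leq R_0$.
\item[(ii)] If $B$ is balanced, then $\cK(B,R_0)=K_0(\La)/2K_0(\La)$.
\item[(iii)] Let $T$ be a stable tilting complex with $\End(T)^\op$ Morita equivalent to $\La_4$ or $\La_5$. Then $B[T]$ has kernel $R_0$, and it is balanced if and only if $B$ is.
\item[(iv)] $B_4(R,R_0)$ and $B_5(R,R_0)$ are balanced with kernel $R_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) If an element of $U$ interchanges $V_k$ and $V_l$ and fixes $V_j$, then $\cK(B,U)$ lies in the span of $[V_j]$ and $[V_k]+[V_l]$. This plane contains $\nu$, so the form vanishes on it.

(ii) The space $\cK(B,R_0)$ contains a hyperbolic plane and also $\nu$.

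(iii) Let $\Pi$ be a $B_U$-module that is projective over $\La$. By Lemma~\ref{LTilt}(i), its image in the derived category of $B[T]_U$ is perfect over $\La'$. Take a projective resolution of this image and truncate it sufficiently far to the left. We obtain a bounded complex of $B[T]_U$-modules that are all projective over $\La'$. Hence the isomorphism of Lemma~\ref{LTilt}(ii) maps $\cK(B,U)$ into $\cK(B[T],U)$. The same argument applies to the inverse equivalence, and the claims follow from Lemma~\ref{LTilt}(ii).

(iv) Each $V_j$ extends to $\La_i\otimes\cO R_0$. Also $\La_i$ is a module over $\La_i\rtimes R$, and its class is $\nu$.
\end{proof}

\subsection{Determinants over $\cO Q$}
We now show that a balanced crossed product cannot be twisted non-trivially and stay balanced.

\begin{Proposition}\label{PDet}
Let $\al$ be a $2$-cocycle of $R$ with values in $Z(\La_4)^\times$. If $B_4(R,R_0)^\al$ is balanced, then $\al$ is a coboundary.
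\end{Proposition}

\begin{proof}
Put $B:=B_4(R,R_0)^\al$. There are units $u_r\in B_r$ which act on $\La_4$ as $r$ does and satisfy $u_ru_s=\al(r,s)u_{rs}$. Using (\ref{EUnit}), write $\al$ as a tuple of functions $(\gamma;\gamma_0,\gamma_1,\gamma_2)$ on $R\times R$.

Let $U$ be $R_0$ or $R$, and let $\Pi$ be a $B_U$-module that is isomorphic over $\La_4$ to $\bigoplus_jV_j^{\oplus a_j}$. If $U\neq R_0$ then $a_1=a_2$. Set $a:=a_0+a_1+a_2$. We claim that, for the trivial action of $U$ on $\cO^\times$ and $1+\cO\hat Q$,
\begin{equation}\label{ERel}
\gamma^{a}\quad\text{and}\quad\gamma_0^{a_0}\gamma_1^{a_1}\gamma_2^{a_2}\quad\text{are coboundaries on }U.
\end{equation}

The module $\Pi$ is free of rank $a$ over $\cO Q$, with a basis consisting of $a_j$ copies of $e_j$ for each $j$. Let $w$ be the exterior product of this basis, which generates the free rank one $\cO Q$-module $\bigwedge^a_{\cO Q}\Pi$. The elements $x$ and $u_r$ for $r\in U$, and the units of $Z(\La_4)$, act semilinearly on $\Pi$ over $\cO Q$. They therefore act on the exterior power, compatibly with products.

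We have $xw=\zeta^tw$ with $t=a_1+2a_2$, and the $\zeta^t$-eigenspace of $x$ is $\cE w$. If $r\in R_0$ then $u_r$ commutes with $x$. If $r\in U\setminus R_0$ then $u_r$ inverts $x$, but in that case $\zeta^t=1$. So every $u_r$ with $r\in U$ preserves $\cE w$, say $u_rw=d(r)w$ with $d(r)\in\cE^\times$. As $R$ fixes $\cE$ pointwise, applying $u_ru_s=\al(r,s)u_{rs}$ to $w$ gives
\[
d(r)d(s)=\prod_j\big(\gamma(r,s)\gamma_j(r,s)\big)^{a_j}\,d(rs).
\]
Projecting onto the two factors of $\cE^\times$ proves (\ref{ERel}).

All the cohomology groups involved are annihilated by $|R|$, a power of $2$. Take first $U=R_0$. By Lemma~\ref{LBal}(ii), the vectors $(a_0,a_1,a_2)$ that occur span $\F_2^3$, so they generate $(\Z/|R|\Z)^3$. By (\ref{ERel}), each of $\gamma,\gamma_0,\gamma_1,\gamma_2$ is a coboundary on $R_0$. This finishes the proof if $R=R_0$.

Suppose that $R\neq R_0$. The pair $(\gamma_1,\gamma_2)$ is a cocycle with values in the $R$-module induced from the trivial $R_0$-module $1+\cO\hat Q$. By Shapiro's lemma it is a coboundary, so we may assume that $\gamma_1=\gamma_2=1$. Since $\nu\in\cK(B,R)$, there is a module $\Pi$ as above with $U=R$ and $a_0$ odd. Then $a=a_0+2a_1$ is odd too, and (\ref{ERel}) shows that $\gamma$ and $\gamma_0$ are coboundaries on $R$.
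\end{proof}

\begin{Theorem}\label{TBal}
Let $B$ be balanced with kernel $R_0$, and let its base be Morita equivalent to $\La_i$.
\begin{enumerate}
\item[(i)] $B$ is graded Morita equivalent to $B_i(R,R_0)$.
\item[(ii)] $B$ is graded derived equivalent to $B_4(R,R_0)$.
\item[(iii)] If a twist $B^\al$ is balanced, then $\al$ is a coboundary.
\end{enumerate}
\end{Theorem}

\begin{proof}
The progenerators $V_0\oplus V_1\oplus V_2$ for $i=4$ and $V_0\oplus V_1^{\oplus2}\oplus V_2^{\oplus2}$ for $i=5$ are stable. By Lemmas~\ref{LTilt} and \ref{LBal}(iii), we may therefore assume that the base of $B$ is $\La_i$.

Let $i=4$. All involutions in $\Out(\La_4)\cong\Si_3$ are conjugate. After changing the identification of the base with $\La_4$, the outer action of $B$ is that of $B_4(R,R_0)$. So $B\cong B_4(R,R_0)^\beta$ for some $\beta$, by Lemma~\ref{LCross}(i). Proposition~\ref{PDet} shows that $\beta$ is a coboundary, and that $\al\beta$ is one if $B^\al$ is balanced. This gives all three statements.

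Let $i=5$. The crossed product $B[T_5]$ has base $\La_4$ and is balanced with kernel $R_0$. So (ii) follows from the first case. So does (iii), because $B^\al[T_5]\cong B[T_5]^\al$. Finally, $B$ and $B_5(R,R_0)$ have the same outer action by Lemma~\ref{LOut}, so $B$ is a twist of $B_5(R,R_0)$. Both are balanced, and (iii), applied to $B_5(R,R_0)$, yields (i).
\end{proof}

\section{Blocks with a Klein four hyperfocal subgroup}\label{SHyp}

Throughout this section $\cO Gb$ is a block with maximal Brauer pair $(P,e_P)$ and fusion system $\cF$. For $S\leq P$ we write $(S,e_S)$ for the Brauer pair contained in $(P,e_P)$. The hyperfocal subgroup $Q$ is generated by the subgroups $[S,\varphi]$, where $S\leq P$ and $\varphi\in\Aut_\cF(S)$ has odd order. We assume that $Q$ is a Klein four group.

The Brauer correspondent of $b$ in $N_G(Q)$ is the block covering $e_Q$. It has defect group $P$ and fusion system $N_\cF(Q)$. We refer to \cite{AKO} for these and other standard facts on fusion systems.

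\subsection{Local structure}

\begin{Lemma}\label{LLocal}
There is a complement $R$ to $Q$ in $P$ with the following properties. The subgroup $R_0:=C_R(Q)$ is normal in $P$, and $\Aut_\cF(Q\times R_0)$ contains an element of order $3$ that fixes $R_0$ pointwise and acts non-trivially on $Q$.
\end{Lemma}

\begin{proof}
Choose $S\leq P$ and $1\neq\varphi\in\Aut_\cF(S)$ of odd order. By coprime action, $\varphi$ acts non-trivially on $[S,\varphi]\leq Q$. Hence $[S,\varphi]=Q$, and $\Aut_\cF(Q)$ has an element of order $3$. By the extension axiom, this element extends to an $\cF$-automorphism of $P_0:=C_P(Q)$.

The subgroup $P_0$ is normal and self-centralizing in $P$, hence $\cF$-centric. By the model theorem \cite[Theorem III.5.10]{AKO}, $N_\cF(P_0)$ is the fusion system of a finite group $L$ with Sylow subgroup $P$, in which $P_0$ is normal and $C_L(P_0)\leq P_0$. The hyperfocal subgroup of $N_\cF(P_0)$ is $P\cap O^2(L)$. It is contained in $Q$, and equals $Q$ by the first paragraph. Thus $Q=P_0\cap O^2(L)$ is normal in $L$ and is a Sylow $2$-subgroup of $O^2(L)$.

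The centralizer of $Q$ in $O^2(L)$ is the direct product of $Q$ and a group of odd order. The latter is normal in $L$, so it centralizes $P_0$ and is trivial. Therefore $O^2(L)=Q\rtimes E\cong\Ai_4$ with $|E|=3$. The Frattini argument gives $L=Q\rtimes N_L(E)$, and we take $R:=N_P(E)$. Then $[R_0,E]\leq C_E(Q)=1$. Also $R_0$ is centralized by $Q$ and normalized by $R$.
\end{proof}

We fix $R$ and $R_0$ as in the lemma, and identify them with $P/Q$ and $C_P(Q)/Q$.

\subsection{The source algebra is balanced}
Let $i$ be a source idempotent belonging to $(P,e_P)$, and put $A:=i\cO Gi$. By \cite[Theorem 1.8]{Puig}, there is a $P$-stable unital subalgebra $D$ of $A$, containing the image of $Q$, such that
\[
A=\bigoplus_{r\in R}Dr=D\rtimes R .
\]
This {\em hyperfocal subalgebra} is unique up to conjugation. We need two results about it and about $b$.

\begin{Theorem}\label{TKnown}
With the above notation:
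\begin{enumerate}
\item[(i)] {\rm\cite[Theorem 1.2, Proposition 1.4]{HZZ}} $D$ is Morita equivalent to $\La_4$ or $\La_5$, and all simple $\K\otimes_\cO D$-modules have odd dimension.
\item[(ii)] {\rm\cite{Tas}} The block $b$ and its Brauer correspondent in $N_G(Q)$ have the same number of irreducible Brauer characters.
\end{enumerate}
\end{Theorem}

\begin{Proposition}\label{PSource}
The $R$-crossed product $A$ is balanced with kernel $R_0$.
\end{Proposition}

\begin{proof}
Let $R$ act on $D$ by conjugation. Together with left multiplication, this makes $D$ an $A$-module. Its class in $K_0(D)/2K_0(D)$ is $\sum_jn_j[V_j]$, where the $n_j$ are the dimensions of the simple $D$-modules. By Theorem~\ref{TKnown}(i), some $n_j$ is odd. On the other hand, $\langle D,V_j\rangle$ is the rank of $V_j$, which is even because $V_j$ is free over $\cO Q$. So the class of $D$ is $\nu$, and $\nu\in\cK(A,R)$.

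Next we show that the Cartan form is non-zero on $\cK(A,R_0)$. For an idempotent $f\in D^{R_0}$, the projective $D$-module $Df$ is an $A_{R_0}$-submodule of $D$. If $f'$ is another such idempotent, then $fDf'$ is a direct summand of $A$ as an $R_0$-module under conjugation, and hence is a permutation module. The summands with vertex smaller than $R_0$ have even rank. Passing to the Brauer quotient $D(R_0)$, we get
\[
\langle Df,Df'\rangle\equiv\dim_\F\big(\Br_{R_0}(f)\,D(R_0)\,\Br_{R_0}(f')\big)\pmod 2 .
\]
Every idempotent of $D(R_0)$ lifts to $D^{R_0}$. It therefore suffices to find an odd Cartan invariant of $D(R_0)$.

The group $R_0$ permutes the components $Dr$ by conjugation, so
\[
A(R_0)=D(R_0)\rtimes C_R(R_0).
\]
Since $R_0$ is normal in $P$, it is fully $\cF$-centralized. Hence $\F C_G(R_0)e_{R_0}$ has defect group $C_P(R_0)=Q\rtimes C_R(R_0)$ and fusion system $C_\cF(R_0)$, and it is Morita equivalent to $A(R_0)$ through the idempotent $\Br_{R_0}(i)$, see \cite[Proposition 2.2]{LinS}. By Lemma~\ref{LLocal}, this block is not nilpotent.

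Now factor out the central subgroup $Z(R_0)$, and put $\bar R:=C_R(R_0)/Z(R_0)$. We find that $D(R_0)\rtimes\bar R$ is Morita equivalent to a non-nilpotent block of $\F[C_G(R_0)/Z(R_0)]$ with defect group $Q\rtimes\bar R$. As $\bar R$ acts faithfully on $Q$, this defect group is dihedral of order $4$ or $8$. Every non-nilpotent block with such a defect group has an odd Cartan invariant, by the tables in \cite{Erd}. By Lemma~\ref{LCross}(ii), the Cartan invariants of $D(R_0)\rtimes\bar R$ are sums of those of $D(R_0)$. So $D(R_0)$ has an odd Cartan invariant, as required.

By Lemma~\ref{LBal}(i), the kernel of $A$ contains $R_0$. It remains to show that the kernel is not $R$ when $R\neq R_0$. In this case $N_G(Q,e_Q)/C_G(Q)\cong\Si_3$. An $\cF$-automorphism of odd order of a subgroup containing $Q$ is trivial if it centralizes $Q$. So $e_Q$ is nilpotent and has a unique simple module. Since $H^2(\Si_3,\F^\times)=0$, Clifford theory shows that the Brauer correspondent of $b$ in $N_G(Q)$ has two simple modules. So does $A$, by Theorem~\ref{TKnown}(ii). By Lemma~\ref{LCross}(ii), $R$ has two orbits on $\{V_0,V_1,V_2\}$.
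\end{proof}

\subsection{Main theorem}

\begin{Theorem}\label{TMain}
The block $\cO Gb$ is Morita equivalent to exactly one of $B_4(R,R_0)$ and $B_5(R,R_0)$. It is derived equivalent to its Brauer correspondent in $N_G(Q)$.
\end{Theorem}

\begin{proof}
The block is Morita equivalent to $A$. By Proposition~\ref{PSource} and Theorem~\ref{TBal}, it is Morita equivalent to one of the two algebras, and it is derived equivalent to $B_4(R,R_0)$.

By Lemma~\ref{LCross}(ii) and (\ref{ECartan}), the Cartan matrices of the two algebras are $|R|C_4$ and $|R|C_5$ if $R=R_0$, and
\[
|R_0|\begin{pmatrix}4&2\\2&3\end{pmatrix}\quad\text{and}\quad|R_0|\begin{pmatrix}8&4\\4&3\end{pmatrix}
\]
otherwise. So they are not Morita equivalent.

The Brauer correspondent in $N_G(Q)$ has defect group $P$ and fusion system $N_\cF(Q)$. By Lemma~\ref{LLocal}, its hyperfocal subgroup is again $Q$. Hence it too is derived equivalent to $B_4(R,R_0)$.
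\end{proof}

Both algebras in the theorem are blocks with defect group $Q\rtimes R\cong P$ and hyperfocal subgroup $Q$, so both classes occur. The proof also shows that, for given $P$ and $Q$, the Cartan matrix determines the Morita equivalence class over $\cO$.

For $m\geq2$, let $P_m:=(C_2\times C_2)\rtimes C_{2^m}$, with a generator of $C_{2^m}$ interchanging the two factors $C_2$. This is a minimal non-abelian group.

\begin{Corollary}\label{CMNA}
There are exactly three Morita equivalence classes of blocks with defect group $P_m$. They are represented by $\cO P_m$, $B_4(C_{2^m},C_{2^{m-1}})$ and $B_5(C_{2^m},C_{2^{m-1}})$.
\end{Corollary}

\begin{proof}
A nilpotent block with defect group $P_m$ is Morita equivalent to $\cO P_m$, by Puig's theorem. By \cite{Sam}, any other block has the fusion system of $\Ai_4\rtimes C_{2^m}$, so Theorem~\ref{TMain} applies.
\end{proof}

\section{Extensions of Klein four blocks}\label{SExt}

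We now adopt the notation and hypotheses of Theorem B. Put $H:=N_G(Q)$ and $N':=N_N(Q)$. By the Frattini argument, $S:=G/N$ can be identified with $H/N'$, and $c$ is $H$-stable. Thus
\[
\cA:=\cO Gb\quad\text{and}\quad\cC:=\cO Hc
\]
are $S$-crossed products with bases $\La:=\cO Nb$ and $C:=\cO N'c$.

Let $\bM$ be the Green correspondent of $C$ in $N\times N'$. It is the unique indecomposable summand of the $(\La,C)$-bimodule $b\cO Nc$ with vertex $\Delta Q$, and all other summands have vertices of smaller order. We regard the stable category of lattices over a group algebra as the quotient of the bounded derived category by the perfect complexes. The Heller translate $\Omega$ is then the shift $[-1]$.

\subsection{A Heller translate of the Green correspondent}

\begin{Lemma}\label{LHeller}
There are an integer $m$ and a two-sided tilting complex $\bX$ of $(\La,C)$-bimodules with the following properties.
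\begin{enumerate}
\item[(i)] $\bX\cong\Omega^m(\bM)$ in the stable category of bimodules.
\item[(ii)] The restriction $T$ of $\bX$ to $\La$ is invariant under all Morita self-equivalences of $\La$. It is a progenerator if $\La$ is Morita equivalent to $\La_4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \cite[Theorem 1.1]{LinK}, for some $m\in\Z$ and $i\in\{4,5\}$ there is a Morita equivalence between $\La$ and $\La_i$, given by a bimodule with vertex $\Delta Q$ and source $\Omega^m(\cO)$. As $Q$ is normal in $N'$, the block $C$ has source algebra $\La_4$ and is a matrix algebra over it \cite[\S6.14]{LinB}. Compose these two equivalences, inserting $\bR$ if $i=5$. The resulting complex $\bX$ satisfies (ii), by \S\ref{SSKlein}. In the stable category it is isomorphic to $\Omega^m(Y)$, where $Y$ is an indecomposable trivial source bimodule with vertex $\Delta_\varphi Q:=\{(u,\varphi(u))\mid u\in Q\}$ for some $\varphi\in\Aut(Q)$.

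Let $Y'$ be the Green correspondent of $Y$ in $N'\times N'$. It is a $(C,C)$-bimodule, since $\Br_Q(b)=\Br_Q(c)$. Under the source algebra equivalence it corresponds to a summand of $\Ind_{\Delta_\psi Q}^{\Ai_4\times\Ai_4}\cO$ for some $\psi\in\Aut(Q)$. As $\psi$ extends to an automorphism of $\Ai_4$, this induced module is a direct sum of three invertible bimodules. So $Y'$ is invertible.

Since $Y$ is a summand of $b\cO N\otimes_{\cO N'}Y'$, the indecomposable bimodule $Y\otimes_CY'^{-1}$ is a summand of $b\cO Nc$. Its vertex has order at least $4$, because tensoring with $Y'$ does not increase the order of a twisted diagonal vertex. So it is $\bM$. Replacing $\bX$ by $\bX\otimes_CY'^{-1}$ gives (i) and preserves (ii).
\end{proof}

\subsection{Extending the corrected bimodule}

\begin{Lemma}\label{LSylow}
If $R$ is a $2$-subgroup of $S$, then $\cA_R$ and $\cC_R$ are balanced.
\end{Lemma}

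\begin{proof}
Let $G_R$ be the preimage of $R$ in $G$. Then $b$ is a block idempotent of $\cO G_R$. It has a defect group $P$ with $P\cap N=Q$ and $G_R=NP$, and a source idempotent $i$ lying in $(\cO Nb)^P$, see \cite{KP}. All elements of odd order of $G_R$ lie in $N$, so the hyperfocal subgroup is contained in $Q$. It equals $Q$ because $b$ is not nilpotent as a block of $N$. Hence $i\cO Ni$ is a hyperfocal subalgebra of $i\cO G_Ri$, and the latter is balanced by Proposition~\ref{PSource}.

The ideal $\La i\La$ is $G_R$-stable and generates $\cA_R$ as an ideal, so it is $\La$. Thus $\La i$ is a stable progenerator, and $\cA_R[\La i]=i\cO G_Ri$. By Lemma~\ref{LBal}(iii), $\cA_R$ is balanced. The same argument applies to $\cC_R$.
\end{proof}

\begin{Theorem}\label{TExt}
There is an isomorphism of $S$-graded algebras $\cA[T]\cong\cC$. In particular, $\cA$ and $\cC$ are graded derived equivalent, and they are graded Morita equivalent if $\La$ is Morita equivalent to $\La_4$.
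\end{Theorem}

\begin{proof}
Let $W$ be a $(\La,C)$-bimodule, or a complex of such, whose endomorphism ring is local. Suppose we are given isomorphisms
\[
\psi_s:W\otimes_C\cC_s\to\cA_s\otimes_\La W\qquad(s\in S),
\]
with $\psi_1$ the identity. Then $(1\otimes\psi_t)(\psi_s\otimes1)$ and $\psi_{st}$ differ by an automorphism of $W$. The images of these automorphisms in $\F^\times$ form a cocycle, and its class $\kappa(W)\in H^2(S,\F^\times)$ does not depend on the $\psi_s$. If $W$ remains non-zero in the stable category, then $\kappa(W)$ can be computed there. It is unchanged by shifts, and hence by Heller translates.

For $b\cO Nc$, multiplication in $\cO G$ provides isomorphisms $\psi_s$ satisfying $(1\otimes\psi_t)(\psi_s\otimes1)=\psi_{st}$. Compose them with the inclusion of $\bM$ and the projection onto $\bM$. The other summands of $b\cO Nc$ have smaller vertices, so we obtain isomorphisms $\bM\otimes_C\cC_s\cong\cA_s\otimes_\La\bM$. For the same reason, these satisfy the same identity modulo the radical of $\End(\bM)$. Thus $\kappa(\bM)=1$.

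By Lemma~\ref{LHeller}(ii), the two-sided tilting complexes $\cA_s\otimes_\La\bX$ and $\bX\otimes_C\cC_s$ have isomorphic restrictions to $\La$. So they differ by an invertible $C$-bimodule $Y_s$, see \cite[Proposition 2.3]{RZ}. By Lemma~\ref{LHeller}(i) and the previous paragraph, $Y_s\cong C$ in the stable category. Both are indecomposable non-projective lattices, so $Y_s\cong C$. We may therefore choose isomorphisms $\psi_s$ for $\bX$ in the derived category. Since $\End(\bX)=Z(C)$, they define a cocycle $\al$ with values in $Z(C)^\times$.

Send $y\in\cC_s$ to the morphism of complexes of $\La$-modules
\[
\theta(y):\bX\xrightarrow{\ -\otimes y\ }\bX\otimes_C\cC_s\xrightarrow{\ \psi_s\ }\cA_s\otimes_\La\bX .
\]
Since $C\cong\End(T)^\op$, this is an isomorphism of $C$-bimodules from $\cC_s$ to $\cA[T]_s$. By the definition of $\al$, we have $\theta(y)\theta(y')=\al(s,t)\theta(yy')$ for $y\in\cC_s$ and $y'\in\cC_t$. Hence
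\[
\cA[T]\cong\cC^\al .
\]

It remains to show that $\al$ is a coboundary. As $S$-modules,
\[
Z(C)^\times=\F^\times\times\big(1+J(Z(C))\big).
\]
The first component of the class of $\al$ is $\kappa(\bX)=\kappa(\Omega^m(\bM))=1$. The group $1+J(Z(C))$ is uniquely divisible by odd integers, so the second component is detected by restriction to a Sylow $2$-subgroup $R$ of $S$. By Lemmas~\ref{LSylow} and \ref{LBal}(iii), both $\cC_R$ and its twist $\cC_R^\al\cong\cA_R[T]$ are balanced. Theorem~\ref{TBal}(iii) now shows that $\al$ is a coboundary on $R$. The last assertion of the theorem follows from Lemma~\ref{LTilt}(i).
\end{proof}

The determinant argument shows that the equivalences of Theorems~\ref{TMain} and \ref{TExt} exist, but it does not identify the sources of the extended bimodules. A positive answer to the following question would give Rouquier's conjecture in its original form for Klein four hyperfocal subgroups.

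\begin{Question}\label{QBasic}
Can the Morita equivalence in Theorem~\ref{TMain} be chosen to have endopermutation source?
\end{Question}

\end{document}
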